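\documentclass[a4paper,11pt]{amsart}

\usepackage{euscript}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linkcolor=red,citecolor=red]{hyperref}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{ex}[subsubsection]{Example}
\newtheorem{rmk}[subsubsection]{Remark}

\newcommand{\Cbox}{\mathfrak{C}^{\square}}
\newcommand{\Cdel}{\mathfrak{C}^{\Delta}}
\newcommand{\Cpath}{\mathfrak{C}^{\square}_{path}}
\newcommand{\Nbox}{N^{\square}}
\newcommand{\Set}{\EuScript{S}et}
\newcommand{\Cat}{\EuScript{C}at}
\newcommand{\cC}{\EuScript{C}}
\newcommand{\cD}{\EuScript{D}}

\title{Cubical rigidification without necklaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

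\begin{document}

\begin{abstract}
We give a short proof of the theorem of Curien, Livernet and Saadia that their
rigidification functor $\Cbox$, from cubical sets with the cubical Joyal model
structure to simplicial categories with the Bergner model structure, is a left
Quillen equivalence. Between two comparable vertices of a cube there is a least
directed path, and cubical maps preserve it. This yields a natural Dwyer-Kan
equivalence from the simplicial rigidification of the triangulation to $\Cbox$,
from which the Quillen adjunction and the Quillen equivalence follow together.
The argument uses neither necklaces nor open boxes.
\end{abstract}

\maketitle

\section*{Introduction}

The homotopy theory of $\infty$-categories is presented by several model
categories, and one passes between them by Quillen equivalences. A basic example,
due to Joyal and Lurie \cite{L}, is the rigidification $\Cdel:s\Set\to s\Cat$,
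which turns a quasi-category into a simplicial category. Doherty, Kapulkin,
Lindsey and Sattler \cite{DKLS} added a model on the category $c\Set$ of cubical
sets with connections. They related it to quasi-categories by two left Quillen
equivalences, the triangulation $T:c\Set\to s\Set$ and a functor
$Q:s\Set\to c\Set$, whose derived functors are inverse to each other.

\medskip
In \cite{CLS}, Curien, Livernet and Saadia defined a functor
$\Cbox:c\Set\to s\Cat$ directly from the posets of directed paths in a cube, and
proved that it is a left Quillen equivalence. Most of their proof goes into
showing that $\Cbox$ is left Quillen. They develop a cubical version of the
necklaces of Dugger and Spivak \cite{DS11} and express the mapping spaces of
$\Cbox(X)$ as colimits over necklaces. They then treat inner open boxes through
the homotopy type of certain posets of ordered partitions, and treat the lifting
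of equivalences by filling special open boxes. The equivalence is obtained last,
by comparing $\Cbox Q$ with $\Cdel$.

\medskip
The purpose of this note is to prove the same theorem by making the comparison
first, and by making it with $\Cdel T$. We need two facts about paths in a cube.
\begin{itemize}
\item The poset of paths through a given vertex is a product. This implies that
$\Cbox$ preserves cofibrations.
\item Each nonempty poset of paths has a least element, preserved by cubical maps.
Sending every diagonal of a triangulated cube to the least path with the same
endpoints defines a natural transformation $\theta:\Cdel T\Rightarrow\Cbox$.
\end{itemize}
On a cube, $\theta$ is a weak equivalence because the nonempty mapping spaces on
both sides are contractible. By induction on skeleta it is then a weak equivalence
on every cubical set. So $\Cbox$ preserves weak equivalences and has the same
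derived functor as $\Cdel T$, which gives the theorem (Theorem \ref{T:main}).

Like the original proof, ours rests on two earlier Quillen equivalences, neither
of which involves $\Cbox$: the one of Joyal and Lurie, and one from \cite{DKLS},
where we take $T$ instead of $Q$. From \cite{CLS} we assume only the definition of
$\Cbox$.

\medskip
Several ideas come from earlier work. The description of paths by the weak Bruhat
order, which we reprove, is from \cite{CLS}. So is the observation that filling in
the boundary of a cube changes a single mapping space, as happens for simplices in
\cite{L}. The closest precedent for our strategy is Gaucher's theorem that any two
cocontinuous functors from precubical sets to flows which resolve the posets
$[1]^n$ cofibrantly are naturally equivalent (\cite[Theorem 2.3.3]{Gau08},
\cite[Section 3]{Gau22}). There the comparison map is found by lifting, all flows
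being fibrant; here $\Cbox(\square^n)$ is not fibrant in general, and we give a
formula. It is the usual formula by which a normal lax functor induces a map of
nerves, and our choice of least paths is analogous to the universal cubical
functor from a cartesian product to a Gray tensor product
(see \cite[Section 1]{Gur13}).

\subsection*{Plan of the paper}
Section \ref{S:recollection} states the results that we quote. Section
\ref{S:paths} proves the two facts about paths. The first is applied in Section
\ref{S:rigidification}, and the second in Section \ref{S:equivalence}, which ends
with the theorem. Appendix \ref{S:appendix} contains the standard induction on
skeleta.

\tableofcontents

\section{Recollection and notation}\label{S:recollection}

\subsection{Simplicial rigidification}

We write composition in a simplicial category in diagrammatic order: $x*y$ means
$x$ followed by $y$. A category enriched in preordered sets is regarded as a
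simplicial category by taking the nerve $N$ of each hom object, so that a
$k$-simplex of a mapping space is a chain $w_0\leq\dots\leq w_k$.

The category $s\Cat$ of small simplicial categories carries the {\sl Bergner model
structure} \cite{B07}, whose weak equivalences are the Dwyer-Kan equivalences, or
DK-equivalences. We use the following properties.
\begin{itemize}
\item A functor which is bijective on objects is a DK-equivalence if and only if
it is a weak homotopy equivalence on every mapping space.
\item The acyclic fibrations are the functors which are surjective on objects and
are acyclic Kan fibrations on every mapping space.
\item The fibrant objects are those whose mapping spaces are Kan complexes.
\end{itemize}

The simplicial category $\Cdel(\Delta^k)$ has objects $0,\dots,k$. Its morphisms
from $i$ to $j$ form the poset, under inclusion, of the subsets of $[k]$ with
minimum $i$ and maximum $j$. Composition is union, and the maps of $\Delta$ act by
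direct image. Extending by colimits gives $\Cdel:s\Set\to s\Cat$, with right
adjoint $N^\Delta$. The objects of $\Cdel(S)$ are the vertices of $S$.

\begin{thm}[{Joyal, Lurie \cite[Theorem 2.2.5.1]{L}}]\label{T:JL}
The adjunction $\Cdel\dashv N^\Delta$ is a Quillen equivalence, where $s\Set$ has
the Joyal model structure and $s\Cat$ the Bergner model structure.
\end{thm}

\begin{cor}\label{C:poset}
Let $P$ be a poset. The space $\Cdel(NP)(a,b)$ is weakly contractible if
$a\leq b$, and is empty otherwise.
\end{cor}

\begin{proof}
View $P$ as a simplicial category whose mapping spaces are empty or a point. It is
fibrant, and $N^\Delta P=NP$ is cofibrant, like every simplicial set. By Theorem
\ref{T:JL}, the counit $\Cdel(NP)\to P$, which is the identity on objects, is a
DK-equivalence.
\end{proof}

\subsection{Cubical sets}\label{S:cubical}

As in \cite{CLS}, the category $\square$ has as objects the posets $[1]^n$,
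$n\geq0$. Its maps are the composites of faces $\partial_{i,\epsilon}$ (insert
$\epsilon\in\{0,1\}$ in position $i$), degeneracies $\sigma_i$ (delete coordinate
$i$) and connections $\gamma_{i,0}$ (replace coordinates $i$ and $i+1$ by their
maximum). Cubical sets are presheaves on $\square$, and $\square^n$ is the one
represented by $[1]^n$.

We identify $[1]^n$ with the poset of subsets of $\{1,\dots,n\}$, and put
$\alpha=\emptyset$ and $\omega=\{1,\dots,n\}$. For $a\subseteq b$, there is a
unique composite of faces $\iota_{a,b}:[1]^{|b\setminus a|}\to[1]^n$ whose image
is the interval $[a,b]$. It matches the coordinates of its source with the
elements of $b\setminus a$ in increasing order. The corresponding cubical subset
$\square[a,b]\subseteq\square^n$ is a {\sl face} of $\square^n$, called
{\sl proper} if $(a,b)\neq(\alpha,\omega)$. The union of the proper faces is
$\partial\square^n$.

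We use the following standard facts; see \cite[Theorem 5.1]{GM03},
\cite[Section 1.2]{DKLS} and, for skeleta, \cite[Section 1.3]{Cis19}.
\begin{itemize}
\item[(F1)] Every map of $\square$ has the form $\iota_{a,b}\circ e$, where $e$ is
a composite of degeneracies and connections, and in particular is surjective.
\item[(F2)] Consequently, $\square[a,b]$ consists of the cubes with image
contained in $[a,b]$, and the intersection of two faces is a face or is empty.
Hence $\partial\square^n$ is the colimit of the diagram formed by the proper faces
and their inclusions.
\item[(F3)] An inclusion $A\subseteq X$ of cubical sets has a skeletal filtration
$A=X^{-1}\subseteq X^0\subseteq\cdots$ with union $X$. The map $X^{n-1}\to X^n$ is
a pushout of a coproduct of copies of $\partial\square^n\to\square^n$, one for
each nondegenerate $n$-cube of $X$ outside $A$.
\end{itemize}

The {\sl cubical Joyal model structure} on $c\Set$ \cite[Section 4]{DKLS} has the
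monomorphisms as cofibrations and the cubical quasi-categories as fibrant objects.
We shall not need the definition of the latter. The {\sl triangulation}
$T:c\Set\to s\Set$ is the extension by colimits of $[1]^n\mapsto N([1]^n)$.

\begin{thm}[{\cite[main theorem and Section 6]{DKLS}}]\label{T:DKLS}
The functor $T$ is a left Quillen equivalence from the cubical Joyal model
structure to the Joyal model structure.
\end{thm}

\section{Paths}\label{S:paths}

\subsection{The path category}

\begin{defn}[{\cite[Section 2.2]{CLS}}]\label{D:path}
Let $X$ be a cubical set. A {\sl path} from a vertex $a$ to a vertex $b$ is a
finite sequence of consecutive directed edges leading from $a$ to $b$, up to
insertion and deletion of degenerate edges. These paths carry the preorder
generated by
\[
u*(x\partial_{1,0})*(x\partial_{2,1})*v\;\leq\;
u*(x\partial_{2,0})*(x\partial_{1,1})*v,
\]
where $x$ is a $2$-cube, $u$ and $v$ are paths, and $*$ is concatenation. Vertices
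and paths form a category $\Cpath(X)$ enriched in preordered sets, functorially in
$X$.
\end{defn}

In \cite{CLS} the preorder is written $\leadsto$, and a path is a map from a
string of edges $\mathrm I_m$ to $X$, up to precomposition with
endpoint-preserving maps $\mathrm I_l\to\mathrm I_m$. Such a map runs once through
the edges of $\mathrm I_m$, in order, with degenerate steps in between. The two
formulations therefore agree.

\subsection{Paths in a cube}

We put $W_n=\Cpath(\square^n)$. The first lemma is
\cite[Proposition 2.3.2]{CLS}.

\begin{lem}\label{L:words}
The set $W_n(a,b)$ is empty unless $a\subseteq b$. If $a\subseteq b$, it is the
set of words listing each element of $b\setminus a$ once, partially ordered by the
moves
\[u\,ji\,v\;\leq\;u\,ij\,v\qquad(i<j).\]
Composition is concatenation of words.
\end{lem}

\begin{proof}
By (F1), the nondegenerate edges of $\square^n$ are the edges $c\to c\cup\{i\}$
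with $i\notin c$. Call $i$ the {\sl direction} of this edge, and record a path by
the word of its directions. This gives the stated sets and composition.

Again by (F1), a $2$-cube $x$ of $\square^n$ either has at most two vertices in
its image, or is $\iota_{c,c\cup\{i,j\}}$ with $i<j$ outside $c$. In the first
case there is only one path from $x(\alpha)$ to $x(\omega)$, and the relation
given by $x$ is trivial. In the second case the relation replaces $ji$ by $ij$.
Each move lowers the number of inversions, so the preorder is a partial order.
\end{proof}

\begin{lem}\label{L:product}
For $a\subseteq c\subseteq b$, concatenation is an isomorphism from
$W_n(a,c)\times W_n(c,b)$ onto the set of paths from $a$ to $b$ passing through
$c$, with the order induced from $W_n(a,b)$.
\end{lem}

\begin{proof}
Concatenation is a monotone bijection onto this set. The two components of its
inverse erase the letters of $b\setminus c$ and of $c\setminus a$, respectively.
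Erasing a fixed set of letters turns a move into a move or an equality, so it is
monotone on all of $W_n(a,b)$.
\end{proof}

For $a\subseteq b$, let $\delta(a,b)\in W_n(a,b)$ be the word listing
$b\setminus a$ in decreasing order.

\begin{lem}\label{L:least}
The path $\delta(a,b)$ is the least element of $W_n(a,b)$. Every map
$f:[1]^n\to[1]^m$ of $\square$ sends $\delta(a,b)$ to $\delta(fa,fb)$.
\end{lem}

\begin{proof}
Any other word has two adjacent letters in increasing order, so it lies above a
word with more inversions. Repeating this, we reach $\delta(a,b)$.

For the second claim we may assume that $f$ is a generator. Then $f$ sends an edge
of direction $j$ either to a degenerate edge or to an edge of direction
$\bar f(j)$, where
\[
\bar f(j)=\begin{cases}j&j<i\\ j+1&j\geq i\end{cases}
\quad\text{if }f=\partial_{i,\epsilon},
\qquad
\bar f(j)=\begin{cases}j&j\leq i\\ j-1&j>i\end{cases}
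\quad\text{if }f=\sigma_i\text{ or }\gamma_{i,0}.
\]
As $\bar f$ is weakly increasing, the image of $\delta(a,b)$ is a weakly
decreasing word in $W_m(fa,fb)$. The only such word is $\delta(fa,fb)$.
\end{proof}

\section{The rigidification functor}\label{S:rigidification}

\subsection{Definition}

\begin{defn}[{\cite[Section 3.1]{CLS}}]
The functor $\Cbox:c\Set\to s\Cat$ is the extension by colimits of
$[1]^n\mapsto W_n$, where $W_n$ is now regarded as a simplicial category. Its
right adjoint is given by $\Nbox(\cC)_n=s\Cat(W_n,\cC)$.
\end{defn}

The map $\iota_{a,b}$ renames directions by an increasing bijection onto
$b\setminus a$. By Lemma \ref{L:words}, it therefore identifies
$\Cbox(\square[a,b])$ with the full subcategory of $W_n$ on the interval $[a,b]$.

\subsection{Cofibrations}

\begin{prop}\label{P:cof}
The functor $\Cbox$ sends monomorphisms to cofibrations.
\end{prop}

\begin{proof}
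By (F3), it suffices to solve every lifting problem
\[
\begin{tikzcd}
\Cbox(\partial\square^n)\ar[r,"F"]\ar[d]&\cC\ar[d,"p"]\\
W_n\ar[r,"G"']\ar[ur,dashed]&\cD
\end{tikzcd}
\]
in which $p$ is an acyclic fibration. For $n=0$ this is the surjectivity of $p$ on
objects.

Let $n\geq1$. By (F2), $F$ is a compatible family of functors defined on the full
subcategories of $W_n$ on the proper intervals. In other words, it consists of an
object $Fa$ for each vertex $a$, and of maps
\[F_{a,b}:W_n(a,b)\to\cC(Fa,Fb)\qquad\text{for }a\subseteq b,\ (a,b)\neq(\alpha,\omega),\]
which lie over $G$, preserve identities, and satisfy
\begin{equation}\label{E:functor}
F_{a,b}(x*y)=F_{a,c}(x)*F_{c,b}(y)
\end{equation}
for $a\subseteq c\subseteq b$ and simplices $x$ of $W_n(a,c)$ and $y$ of
$W_n(c,b)$ of the same dimension. A solution of the lifting problem is one more
map $F_{\alpha,\omega}$, lying over $G_{\alpha,\omega}$, such that
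\eqref{E:functor} also holds for $(a,b)=(\alpha,\omega)$. For $c=\alpha$ or
$c=\omega$ this condition is automatic, since $W_n(c,c)$ consists of the identity
alone.

For $c\neq\alpha,\omega$, let $L_c\subseteq W_n(\alpha,\omega)$ be the simplicial
subset of chains of paths which all pass through $c$. By Lemma \ref{L:product}, a
simplex of $L_c$ splits uniquely at $c$ as $x*y$. The condition for $c$ thus says
that $F_{\alpha,\omega}$ extends the simplicial map
\[g_c:L_c\to\cC(F\alpha,F\omega),\qquad g_c(x*y)=F_{\alpha,c}(x)*F_{c,\omega}(y).\]
These maps agree on overlaps. Indeed, let $s$ be a simplex of $L_c\cap L_d$. The
vertices along a path are totally ordered, so we may assume $c\subseteq d$.
Applying Lemma \ref{L:product} twice, we split $s$ at $c$ and $d$ as $x*y*z$. By
\eqref{E:functor} for the pairs $(c,\omega)$ and $(\alpha,d)$,
\[g_c(s)=F_{\alpha,c}(x)*F_{c,d}(y)*F_{d,\omega}(z)=g_d(s).\]
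So the $g_c$ define a map $g$ on $L=\bigcup_{c\neq\alpha,\omega}L_c$ (which is
empty if $n=1$). Since $G$ is a functor, the square
\[
\begin{tikzcd}[column sep=large]
L\ar[r,"g"]\ar[d,hook]&\cC(F\alpha,F\omega)\ar[d,"p"]\\
W_n(\alpha,\omega)\ar[r,"G_{\alpha,\omega}"']\ar[ur,dashed]&\cD(G\alpha,G\omega)
\end{tikzcd}
\]
commutes. Its left side is a monomorphism and its right side is an acyclic Kan
fibration. It therefore has a diagonal, which we take for $F_{\alpha,\omega}$.
\end{proof}

\section{Quillen equivalence}\label{S:equivalence}

\subsection{Comparison with the triangulation}

\begin{lem}\label{L:theta}
There is a natural transformation $\theta:\Cdel T\Rightarrow\Cbox$ whose component
at each cube $\square^n$ is the identity on objects.
\end{lem}

\begin{proof}
Let $x=(x_0\subseteq\dots\subseteq x_k)$ be a $k$-simplex of
$T\square^n=N([1]^n)$. Define $t_x:\Cdel(\Delta^k)\to W_n$ by $i\mapsto x_i$ on
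objects, and on morphisms by
\[
t_x\{i_0<\dots<i_r\}=
\delta(x_{i_0},x_{i_1})*\delta(x_{i_1},x_{i_2})*\dots*\delta(x_{i_{r-1}},x_{i_r}).
\]
This preserves identities and composition. It is also monotone: adding an
intermediate element to the subset replaces one factor by a path with the same
endpoints, and that factor was the least such path by Lemma \ref{L:least}. Hence
$t_x$ is a simplicial functor.

For $u:[l]\to[k]$ in $\Delta$ we have $t_x\circ\Cdel(u)=t_{xu}$, because the two
formulas differ only by factors $\delta(a,a)$, which are empty words. The $t_x$
therefore form a cocone over the simplices of $T\square^n$, and induce a functor
\[\theta_{\square^n}:\Cdel(T\square^n)\to W_n\]
which is the identity on objects. For $f$ in $\square$, the second part of Lemma
\ref{L:least} gives $\Cbox(f)\circ t_x=t_{fx}$. So $\theta$ is natural on cubes,
and it extends to all cubical sets because both functors preserve colimits.
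\end{proof}

\begin{ex}
The space $\Cdel(T\square^2)(\alpha,\omega)$ is $21\leftarrow e\rightarrow12$,
where $e$ is the diagonal of the square, while $W_2(\alpha,\omega)$ is
$21\to12$. The map $\theta$ sends $e$ to $21$, collapsing the left edge.
\end{ex}

\begin{prop}\label{P:theta}
For every cubical set $X$, the functor $\theta_X:\Cdel(TX)\to\Cbox(X)$ is a
DK-equivalence.
\end{prop}

\begin{proof}
Suppose first that $X=\square^n$, and consider the map
$\Cdel(N([1]^n))(a,b)\to W_n(a,b)$. If $a\not\subseteq b$, both spaces are empty,
by Corollary \ref{C:poset} and Lemma \ref{L:words}. If $a\subseteq b$, both are
weakly contractible: the source by Corollary \ref{C:poset}, and the target because
it is the nerve of a poset with a least element. Hence $\theta_{\square^n}$ is a
DK-equivalence.

Both functors preserve colimits and send monomorphisms to cofibrations, $\Cdel T$
because it is left Quillen and $\Cbox$ by Proposition \ref{P:cof}. The general
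case now follows from Lemma \ref{L:skeleta}.
\end{proof}

\subsection{The main theorem}

\begin{thm}[Curien, Livernet, Saadia]\label{T:main}
The functors $\Cbox:c\Set\rightleftarrows s\Cat:\Nbox$ form a Quillen equivalence
between the cubical Joyal model structure and the Bergner model structure.
\end{thm}

\begin{proof}
By Theorems \ref{T:JL} and \ref{T:DKLS}, $\Cdel T$ is a left Quillen equivalence.
As every cubical set is cofibrant, it preserves all weak equivalences, by Ken
Brown's lemma \cite[Lemma 1.1.12]{Hov}. So does $\Cbox$, by Proposition
\ref{P:theta} and the two-out-of-three property. Together with Proposition
\ref{P:cof}, this shows that $\Cbox$ is left Quillen.

A left Quillen functor is a Quillen equivalence exactly when its total left
derived functor is an equivalence of categories \cite[Proposition 1.3.13]{Hov}.
This holds for $\Cdel T$, and $\theta$ induces an isomorphism
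$\mathbb L(\Cdel T)\cong\mathbb L\Cbox$. Hence it holds for $\Cbox$.
\end{proof}

\begin{rmk}
Combining $\theta$ with the natural weak equivalence $TQ\Rightarrow\mathrm{id}$ of
\cite[Section 6]{DKLS} gives natural DK-equivalences
$\Cbox Q\Leftarrow\Cdel TQ\Rightarrow\Cdel$. This recovers, as a zigzag, the
comparison of $\Cbox Q$ with $\Cdel$ made in \cite[Section 4.3]{CLS}.
\end{rmk}

\begin{rmk}
Theorem \ref{T:main} remains true, with the same proof, if $\square$ contains the
positive connections $\gamma_{i,1}$ (defined with the minimum) instead of, or in
addition to, the negative ones. Indeed, (F1)--(F3) and Theorem \ref{T:DKLS} hold
for these categories \cite{DKLS}, and in Lemma \ref{L:least} the function $\bar f$
is the same for $\gamma_{i,1}$ as for $\gamma_{i,0}$.
\end{rmk}

\appendix

\section{A tool from model categories}\label{S:appendix}

\subsection{Induction on skeleta}

The following argument is standard. Its simplicial form is used in
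\cite[Section 6]{DKLS} and \cite[Section 4.3]{CLS}.

\begin{lem}\label{L:skeleta}
Let $F$ and $G$ be functors from $c\Set$ to a model category which preserve
colimits and send monomorphisms to cofibrations. If a natural transformation
$\tau:F\Rightarrow G$ is a weak equivalence at every cube $\square^n$, then it is
a weak equivalence at every cubical set.
\end{lem}

\begin{proof}
In a model category, an objectwise weak equivalence between two diagrams of
cofibrant objects induces a weak equivalence on colimits in each of the following
cases: coproducts (by Ken Brown's lemma), pushouts along a cofibration
\cite[Proposition 15.10.10]{H}, and sequences of cofibrations
\cite[Proposition 15.10.12]{H}. All values of $F$ and $G$ are cofibrant. Hence the
class $\mathcal K$ of cubical sets at which $\tau$ is a weak equivalence is closed
under coproducts, pushouts along monomorphisms, and unions of increasing
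sequences.

We show by induction on $n\geq-1$ that $\mathcal K$ contains every $X$ with no
nondegenerate cubes above dimension $n$. For $n=-1$, $X$ is the empty coproduct.
For $n\geq0$, (F3) with $A=\emptyset$ presents $X$ as the pushout of
\[\coprod\square^n\hookleftarrow\coprod\partial\square^n\longrightarrow X^{n-1}.\]
Here $\square^n$ lies in $\mathcal K$ by assumption, and $\partial\square^n$ and
$X^{n-1}$ do by induction, so $X$ does too. Finally, an arbitrary cubical set is
the union of its skeleta.
\end{proof}

\end{document}
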